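\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QPI}{\mathbb{Q}\mathrm{P}^1}
\newcommand{\A}{\mathrm{A}}
\newcommand{\mir}{\mathrm{m}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HFT}{\operatorname{HFT}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{Phases and the gluing of thin tangles}
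\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy, Watson, and Zibrowius determined when a union of two Conway tangles
is thin, or an A-link, in terms of the rational fillings of the two tangles. We
give a shorter proof, which treats Khovanov homology and knot Floer homology
together and needs no separate argument for local systems. The slope and the
$\delta$-grading of each component of a tangle invariant are combined into one
real number, its phase. The gluing theorems then come down to asking whether
two arcs on a circle overlap.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Greene \cite{Greene} and Howie \cite{Howie} showed how to recognize an
alternating link without looking at a diagram. No such description is known for
the links that merely resemble alternating links homologically. By work of Lee
\cite{Lee} and of Ozsv\'ath and Szab\'o \cite{OS1,OS2}, the reduced Khovanov
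homology $\Khr$ and the knot Floer homology $\HFK$ of a non-split alternating
link each occupy a single $\delta$-grading, and any link with this property is
called \textbf{thin}. Kotelskiy, Watson, and Zibrowius \cite{Thin} settled a
relative form of the recognition problem:
\begin{center}
\emph{when is a union of two tangles thin?}
\end{center}
This note gives a simpler proof of their answer.

\subsection*{Fillings and gluings}
Fix one of the two homology theories, with coefficients in the field $\F$ of two
elements. Everything below holds for either choice. A link is an
\textbf{A-link} if the dimension of its homology is the absolute value of its
$\delta$-graded Euler characteristic, that is, if all the $\delta$-gradings that
occur have the same parity.

A Conway tangle is a tangle in the three-ball with four ends, possibly with
closed components. We glue tangles with the conventions of
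\cite[Figure~1]{Thin}. Write $T^*$ for the mirror of $T$, write $Q_s$ for the
rational tangle of slope $s\in\QPI$, and put $T(s)=Q_{-s}\cup T$. The
\textbf{filling spaces} of $T$ are
\[
\A(T)=\{s\mid T(s)\text{ is an A-link}\}
\qquad\text{and}\qquad
\Theta(T)=\{s\mid T(s)\text{ is thin}\}.
\]
Their mirrors $\A^\mir(T)$ and $\Theta^\mir(T)$ are obtained by negating all
slopes. Interiors and boundaries are taken in $\QPI$, and the complement of a
point counts as an interval. The following results are Theorems 1.8, 1.9, 1.12
and 1.15, Proposition 1.10, and Corollaries 1.13 and 1.16 of \cite{Thin}.

\begin{theorem}[Filling spaces]\label{thm:spaces}
The set $\A(T)$ is empty, a point, or an interval. The set $\Theta(T)$ is empty,
a point, a pair of points, or an interval, and in the last case it equals
$\A(T)$.
\end{theorem}

The gluing theorems are modelled on the L-space gluing theorem of Hanselman,
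Rasmussen, and Watson \cite{HRW}, but they need an extra condition where two
intervals share an endpoint. This condition refers to the multicurve invariant
$\Gamma(T)$, by which we mean $\HFT(T)$ \cite{Pec} or $\Khr(T)$ \cite{KWZ}
according to the theory. Each component of $\Gamma(T)$ has a slope and is either
\emph{rational} or \emph{special}; see Section~\ref{sec:review}. Given tangles
$T_1$ and $T_2$, put $\Gamma_1=\Gamma(T_1^*)$ and $\Gamma_2=\Gamma(T_2)$, and
consider two conditions on a slope $s$.
\begin{itemize}
\item[(R)] At least one of $\Gamma_1$ and $\Gamma_2$ has no special component of
slope $s$.
\item[(R$_\star$)] $\HF(\gamma_1,\gamma_2)=0$ for all rational components
$\gamma_1\in\Gamma_1$ and $\gamma_2\in\Gamma_2$ of slope $s$.
\end{itemize}
The \textbf{local condition} at $s$ is (R) in Khovanov theory. In Heegaard Floer
theory it is (R) together with (R$_\star$), which is then a condition on local
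systems.

\begin{theorem}[A-link gluing]\label{thm:A}
The link $T_1\cup T_2$ is an A-link if and only if
\begin{enumerate}
\item $\A^\mir(T_1)\cup\A(T_2)=\QPI$, and
\item the local condition holds at every slope in
$\partial\A^\mir(T_1)\cap\partial\A(T_2)$.
\end{enumerate}
\end{theorem}

For thinness one has to exclude pairs of \emph{exceptional} tangles
(Definition~\ref{def:exceptional}).

\begin{theorem}[Thin gluing]\label{thm:thin}
Suppose that $T_1$ and $T_2$ are not both exceptional. The link $T_1\cup T_2$ is
thin if and only if
\begin{enumerate}
\item $\Theta^\mir(T_1)\cup\Theta(T_2)=\QPI$, and
\item the local condition holds at every slope in
$\partial\Theta^\mir(T_1)\cap\partial\Theta(T_2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:interiors}
For any two Conway tangles, if $\inter\A^\mir(T_1)\cup\inter\A(T_2)=\QPI$ then
$T_1\cup T_2$ is an A-link, and if
$\inter\Theta^\mir(T_1)\cup\inter\Theta(T_2)=\QPI$ then it is thin.
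\end{corollary}

\subsection*{From gradings to phases}
The proof in \cite{Thin}, the only one we know of, has three parts. A calculus
of domains and Euler measures shows, for each theory, that grading differences
obey certain symmetry and transitivity rules. An abstract gluing theorem is
deduced from these rules in nine cases, organized by the number of slopes that
the two multicurves share. The cases are then revisited to allow for arbitrary
local systems in $\HFT$.

We observe instead that the $\delta$-grading measures the angle of the tangent
line to the curve, divided by $\pi$ and lifted to $\R$. The components of
$\Gamma(T)$ are almost straight, so each has an almost constant lifted angle
$\phi$, its \emph{phase}. Up to a sign convention, two components of different
slopes have Floer homology in the single degree
\[
\lceil\phi'-\phi\rceil .
\]
In the main case, thinness now becomes the inequality
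$\phi\leq\phi'\leq\phi+1$ between the phases of the two tangles. This says that
they span non-overlapping arcs in $\R/\Z$, and the filling spaces are the
complements of these arcs. Shared slopes need not be counted, and local systems
enter only through a remark about the eigenvalue~$1$.

Grading a curve by a lifted angle is an old idea, due to Kontsevich \cite{Kon}
and Seidel \cite{Sei}. See \cite{PZ} for straight lines on a torus, \cite{HKK}
for flat surfaces, and \cite{HHK} for line fields on the pillowcase. Tangent
slopes are also the basis of the gluing argument in \cite{HRW}. Closest to this
note is \cite[Remark~2.1]{Thin}, which points out that the abstract grading
function of that paper can be written as the floor of a difference of real
numbers, but does not use this description. What we add is to obtain that
formula directly from the curves and to base the whole proof on it.

\subsection*{A guide to this paper}
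Section~\ref{sec:circle} is an elementary argument about finite sets of real
numbers. Section~\ref{sec:review} states what we quote about the tangle
invariants: their definition, the pairing theorems, and the classification of
their components. The same results are quoted in \cite{Thin}, and we use none of
the results proved there. Section~\ref{sec:fillings} defines phases and proves
the theorems. Section~\ref{sec:examples} contains three examples.

\section{The argument on the circle}\label{sec:circle}

\subsection{Configurations and their filling spaces}
Identify $\QPI$ with a dense subset of $\R/\Z$ by sending a slope to its angle
divided by $\pi$. A \textbf{phase} is a real number whose class modulo $1$ lies
in $\QPI$, and this class is its \textbf{slope}. Fix $m\in\{0,2\}$. We will use
$m=0$ for thin links and $m=2$ for A-links. To \textbf{move} a phase is to add a
multiple of $m$ to it.

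\begin{definition}\label{def:config}
A \textbf{configuration} is a finite non-empty set $C$ of phases, some of whose
slopes are declared \textbf{blocked}. If $C$ has only one slope, that slope must
be blocked.

Two sets of phases $C$ and $D$ are \textbf{aligned} if there is an integer $n$
such that
\[
d-c\in(n,n+1)+m\Z
\quad\text{whenever $c\in C$ and $d\in D$ have different slopes.}
\]
The \textbf{filling space} $\Theta_m(C)$ is the set of slopes $s$ that are not
blocked and for which $\{\sigma\}$ and $C$ are aligned, where $\sigma$ is a phase
of slope $s$.
\end{definition}

Being aligned is symmetric in $C$ and $D$. An unblocked slope $s$ lies in
$\Theta_m(C)$ exactly when the phases of $C$ of slope other than $s$ can be moved
into one \textbf{window} $(\sigma,\sigma+1)$ with $\sigma$ of slope~$s$. Moving
phases, or shifting a whole configuration by an integer, affects neither
alignment nor filling spaces.

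Call $C$ \textbf{narrow} if its phases can be moved into an interval of length
less than $1$. We then move them there, and define the \textbf{arc} of $C$ to be
the image of $[\min C,\max C]$ in $\R/\Z$. Call $C$ \textbf{exceptional} if $m=0$
and $C$ consists of two phases that have different slopes and are more than $1$
apart.

\begin{lemma}\label{lem:spaces}
If $C$ is narrow, then $\Theta_m(C)$ consists of the slopes outside the arc of
$C$ and the unblocked endpoints of this arc. Otherwise $\Theta_m(C)$ consists of
slopes of $C$, and it has at most one element unless $C$ is exceptional.
\end{lemma}

\begin{proof}
Let $C$ be narrow, with extreme phases $a\leq b<a+1$. If $b-1\leq\sigma\leq a$,
then $C\subset[\sigma,\sigma+1]$, so the slope of $\sigma$ lies in $\Theta_m(C)$
unless it is blocked. If $a<\sigma<b$, then $a-\sigma\in(-1,0)$ and
$b-\sigma\in(0,1)$, so $\{\sigma\}$ and $C$ are not aligned.

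Now suppose that $C$ is not narrow. Every $s\in\Theta_m(C)$ is a slope of $C$,
since otherwise all of $C$ could be moved into a window. Let $s\neq t$ lie in
$\Theta_m(C)$, with windows $(\sigma,\sigma+1)$ and $(\tau,\tau+1)$. A window
contains at most one phase of any given slope, so modulo $m$ the set $C$ has just
one phase of slope $s$ and one of slope $t$. If $C$ had a third slope, the windows
would overlap modulo $m$, and we could assume that $\sigma<\tau<\sigma+1$. Modulo
$m$, the phase of slope $t$ would be $\tau$, the phase of slope $s$ would be
$\sigma+1$, and all others would lie between them. This would make $C$ narrow. So
$C$ has just two phases modulo $m$. As it is not narrow, $m=0$ and they are more
than $1$ apart.
\end{proof}

\begin{corollary}\label{cor:boundary}
No slope of $C$ is interior to $\Theta_m(C)$; in particular,
$\Theta_m(C)\neq\QPI$. If $\Theta_m(C)\cup\Theta_m(D)=\QPI$, then every common
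slope of $C$ and $D$ lies in $\partial\Theta_m(C)\cap\partial\Theta_m(D)$.
\end{corollary}

\begin{proof}
If $C$ is not narrow, then $\Theta_m(C)$ is finite. If it is narrow, its slopes
lie in its arc, which is either a blocked point or the closure of an open arc
disjoint from $\Theta_m(C)$. This proves the first claim. A common slope
therefore lies in the closure of $\QPI\smallsetminus\Theta_m(C)$, hence in the
closure of $\Theta_m(D)$, but not in the interior of $\Theta_m(D)$. The same holds
with $C$ and $D$ interchanged.
\end{proof}

\subsection{Aligned pairs}

\begin{theorem}\label{thm:circle}
Let $C$ and $D$ be configurations such that no slope is blocked in both. If
\begin{equation}\label{eq:cover}
\Theta_m(C)\cup\Theta_m(D)=\QPI,
\end{equation}
then $C$ and $D$ are aligned. The converse holds unless both are exceptional.
\end{theorem}

\begin{proof}
\emph{Case 1: one configuration, say $C$, has a single slope $s$.}
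Then $s$ is blocked in $C$ and not in $D$, so $D$ has a phase of another slope.
Comparing with that phase shows that $C$ and $D$ can only be aligned if all phases
of $C$ agree modulo $m$. Hence they are aligned if and only if $C$ is narrow and
$s\in\Theta_m(D)$. By Lemma~\ref{lem:spaces}, the set $\Theta_m(C)$ is
$\QPI\smallsetminus\{s\}$ if $C$ is narrow and is empty otherwise. Since
$\Theta_m(D)\neq\QPI$, condition \eqref{eq:cover} also holds if and only if $C$
is narrow and $s\in\Theta_m(D)$.

\smallskip
\emph{Case 2: each configuration has at least two slopes.}
We compare both properties with the following one: after moving phases and
shifting $D$ by an integer,
\begin{equation}\label{eq:ineq}
c\leq d\leq c+1\qquad\text{for all $c\in C$ and $d\in D$.}
\end{equation}
This says precisely that $C$ and $D$ are narrow and that their arcs have disjoint
interiors.

If \eqref{eq:ineq} holds, then a slope lying in both arcs is an endpoint of each
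and is unblocked in one of the two configurations. So Lemma~\ref{lem:spaces} gives
\eqref{eq:cover}. Conversely, assume \eqref{eq:cover}. By the same lemma, each
filling space misses infinitely many slopes, so neither is finite. Thus both
configurations are narrow. A slope interior to both arcs would lie in neither
filling space, so \eqref{eq:ineq} holds.

Clearly \eqref{eq:ineq} implies that $C$ and $D$ are aligned. It remains to prove
the converse, so let them be aligned, and shift $D$ so that $n=0$ in
Definition~\ref{def:config}. We use the identity
\begin{equation}\label{eq:rect}
d'-c'=(d'-c)+(d-c')-(d-c).
\end{equation}

Suppose that $m=2$. Every difference of a phase in $D$ and a phase in $C$ lies in
$[0,1]+2\Z$, because this set contains the integers. Fix $c\in C$ and $d\in D$ of
different slopes, and move $d$ so that $d-c\in(0,1)$. Move the other phases
$c'\in C$ and $d'\in D$ so that $d-c'$ and $d'-c$ lie in $[0,1]$. By
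\eqref{eq:rect}, every difference $d'-c'$ lies in $(-1,2)$, and hence in $[0,1]$.
This is \eqref{eq:ineq}.

Suppose that $m=0$ and that \eqref{eq:ineq} fails. Then there are $c\in C$ and
$d\in D$ of the same slope $s$ for which the integer $k=d-c$ is neither $0$ nor
$1$. Let $c'\in C$ and $d'\in D$ be any phases of slopes other than $s$; such
phases exist. By \eqref{eq:rect}, the difference $d'-c'$ lies in $(-k,2-k)$, which
is disjoint from $(0,1)$. So $c'$ and $d'$ have the same slope. It follows that
$C$ and $D$ each have exactly two slopes, $s$ and a common slope $s'$. The phases
of $C$ of slope $s'$ lie in $(d-1,d)$, and those of slope $s$ lie in $(d'-1,d')$.
Hence $C=\{c,c'\}$, and likewise $D=\{d,d'\}$. Finally, $c'-c\in(k-1,k)$ and
$d'-d\in(-k,1-k)$ both have absolute value greater than $1$. So $C$ and $D$ are
both exceptional.
\end{proof}

\section{The tangle invariants $\HFT$ and $\Khr$}\label{sec:review}

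This section collects the results that we quote. To state them for both theories
at once, put
\[
\deg=\delta\ \text{ in Heegaard Floer theory},
\qquad
\deg=-\delta\ \text{ in Khovanov theory}.
\]
All differentials then raise $\deg$ by $1$.

\subsection{Curves and their gradings}\label{sub:curves}
The boundary of the three-ball minus the tangle ends is the quotient of
$\R^2\smallsetminus\Z^2$ by the group generated by the half-turns about lattice
points. It inherits a flat metric and a horizontal line field. Its double cover is
the torus $\R^2/2\Z^2$ minus four points. A \textbf{curve} is a primitive immersed
loop in the four-punctured sphere together with a local system, that is, an
invertible matrix over $\F$. The size of the matrix is the \textbf{rank} of the
curve. The invariant $\Gamma(T)$ is a finite collection of graded curves, defined
up to homotopy and an overall shift of the grading.

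The grading is defined using a system of arcs that cuts the sphere into faces.
For $\HFT$, the arcs lift to the edges of the unit grid, and the faces lift to
unit squares. For $\Khr$, one puncture is distinguished. Following the pictures in
\cite{Thin}, we enlarge each of its lifts to an arbitrarily small square. The arcs
then lift to the horizontal and vertical segments that join the corners of
neighbouring squares, and the faces lift to rectangles, each containing one of the
other punctures.

In both theories the basic elements of the underlying algebra are paths along the
boundary of a face, and a path past $k$ corners has degree $k/2$. (The generators
$p_i$, $q_i$ of \cite{Pec} and $S$ of \cite{KWZ} pass one corner, and the generator
$D$ of \cite{KWZ} passes two.) We orient the plane so that these paths, pushed
into the face, have the boundary on their left. Say that a path across a face has
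\textbf{length} $k$ if, in the universal cover of the face, it cuts off on its
left a disk containing $k$ corners of the face.

Curves are drawn so that they meet the arcs minimally and meet each other
transversely, away from the arcs and without cobounding an immersed annulus. In
the universal cover of a face, their segments are embedded, and two segments cross
at most once. The Floer homology $\HF(\gamma,\gamma')$ is the homology of a complex
with $\rk\gamma\cdot\rk\gamma'$ generators for each intersection point, and it is
additive over components. The gradings are as follows; see
\cite[Definitions~4.28 and~4.40]{Pec} and \cite[Section~5]{KWZ}.
\begin{itemize}
\item[(G1)] A grading of a curve assigns a degree in $\frac12\Z$ to each point
where the curve meets an arc. Each segment in a face has a length in at least one
of its two directions. If it runs from $x$ to $y$ and has length $k$, then
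$\deg y-\deg x+k/2=1$.
\item[(G2)] Let $z$ be an intersection point of $\gamma$ and $\gamma'$. There are
two paths across the face that follow $\gamma$ to $z$, turn left, and follow
$\gamma'$, and at least one of them has a length. If it runs from $x$ to $y$ and
has length $k$, then $\deg z=\deg y-\deg x+k/2$.
\end{itemize}
We need three consequences of the formula for $\dim\HF$ in
\cite[Theorem~4.45]{Pec} and \cite[Theorem~5.25]{KWZ}.
\begin{itemize}
\item[(F1)] If $\gamma$ and $\gamma'$ are disjoint and not homotopic, then
$\HF(\gamma,\gamma')=0$.
\item[(F2)] If they cannot be made disjoint by a homotopy, then
$\HF(\gamma,\gamma')\neq0$.
\item[(F3)] If they are the same oriented embedded loop with local systems $X$
and $X'$, then $\HF(\gamma,\gamma')\neq0$ if and only if $1$ is an eigenvalue of
$(X^{-1})^t\otimes X'$.
\end{itemize}

\subsection{The pairing theorem}

\begin{theorem}[{\cite[Theorem~5.9]{Pec}, \cite[Theorem~1.9]{KWZ}}]
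\label{thm:pairing}
As a relatively $\delta$-graded vector space,
$\HF(\Gamma(T_1^*),\Gamma(T_2))$ is the homology of the link $T_1\cup T_2$, or
the sum of two identically graded copies of it.
\end{theorem}

Recall that the homology of a link is non-zero in both theories, that its
$\delta$-gradings differ by integers, and that mirroring the link reverses them.
Mirroring a tangle reflects its multicurve in the arcs and reverses the grading,
up to an overall shift \cite[Proposition~5.4]{Pec}, \cite[Proposition~7.1]{KWZ}.

\subsection{The geography of components}
For $s\in\QPI$, let $\mathbf r(s)$ be the embedded loop that lifts to a straight
line of slope $s$ missing the punctures. It cuts the four-punctured sphere into
two pairs of pants. Say that a curve \textbf{weaves} with slope $s$ if it lifts to
the graph of a small periodic function over a line of slope $s$ through punctures,
passing above some of these punctures and below others. Such a curve lies in one
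of the two pairs of pants, and it is not homotopic into the boundary of that pair
of pants. The following is part of the classification in
\cite[Theorems~0.5 and~0.10]{Sym} and \cite[Theorem~1.2]{Linear}; see also
\cite{Mutation}.

\begin{theorem}\label{thm:geography}
Every component of $\Gamma(T)$ has a slope $s\in\QPI$ and is of one of the
following kinds.
\begin{enumerate}
\item For $\HFT$, a \textbf{rational} component is $\mathbf r(s)$ with some local
system, and a \textbf{special} component weaves. If one of the two pairs of pants
contains a special component of slope $s$, then so does the other.
\item For $\Khr$, every component weaves. It is \textbf{special} if its pair of
pants contains the distinguished puncture, and \textbf{rational} otherwise.
\end{enumerate}
\end{theorem}

In both theories $\Gamma(Q_s)$ is a single rational curve of slope $s$ and rank
one \cite[Example~2.25]{Pec}, \cite[Example~6.6]{KWZ}. We call it $\rho_s$. Since
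$Q_{-s}^*=Q_s$, the homology of $T(s)$ is computed by $\HF(\rho_s,\Gamma(T))$.

\begin{definition}\label{def:exceptional}
A tangle $T$ is \textbf{exceptional} if $\Gamma(T)$ has exactly two slopes $s$ and
$s'$, and there are non-zero $j$ and $j'$ such that $\HF(\gamma,\gamma')$ lies in
degree $j$ and $\HF(\gamma',\gamma)$ lies in degree $j'$ for all components
$\gamma$ of slope $s$ and $\gamma'$ of slope $s'$.
\end{definition}

\section{Thin fillings in both theories}\label{sec:fillings}

\subsection{The $\delta$-grading is an angle}

\begin{lemma}\label{lem:angle}
After shifting its grading by $\frac12$ if necessary, every graded curve $\gamma$
carries a continuous real function $\theta_\gamma$ such that $\pi\theta_\gamma$ is
an angle from the horizontal to the tangent line, and such that every intersection
point $z$ of two curves $\gamma$ and $\gamma'$ has degree
\[
\deg z=\lceil\theta_{\gamma'}(z)-\theta_\gamma(z)\rceil .
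\]
\end{lemma}

\begin{proof}
Bend the curves near the arcs so that they cross them at right angles. This does
not affect the intersection points. A path of length $k$ that meets the arcs at
right angles turns through a total angle of
\begin{equation}\label{eq:GB}
(1-k/2)\,\pi .
\end{equation}
This is the Gauss--Bonnet theorem for the flat disk on its left, the rest of whose
boundary is straight apart from $k+2$ right angles.

After the shift, we can choose $\theta_\gamma$ to agree with $\deg$ at one point
where $\gamma$ meets an arc. By \eqref{eq:GB} and (G1), the two change by the same
amount along every segment. So they agree at all such points, and in particular
$\theta_\gamma$ is single-valued.

Now let the path in (G2) turn left at $z$ through the angle $\alpha\pi$, where
$0<\alpha<1$. By \eqref{eq:GB},
\[
\bigl(\theta_\gamma(z)-\deg x\bigr)+\alpha
+\bigl(\deg y-\theta_{\gamma'}(z)\bigr)=1-k/2 .
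\]
Hence $\deg z=\theta_{\gamma'}(z)-\theta_\gamma(z)+1-\alpha$. This is an integer,
because $\alpha\equiv\theta_{\gamma'}(z)-\theta_\gamma(z)$ modulo~$1$, and so it
is the stated ceiling.
\end{proof}

Let $\gamma$ be a component of slope $s$, graded as in Lemma~\ref{lem:angle}. By
Theorem~\ref{thm:geography} it lifts to a graph over a line, and we may flatten
this graph as much as we like. A flat graph can be drawn to meet the arcs
minimally: it is monotone across the arcs that are not parallel to the line, and
we let it cross the others only when a puncture forces it to. As the graph
flattens, $\theta_\gamma$ converges uniformly to a constant $\phi(\gamma)$ of
slope $s$. This constant is the \textbf{phase} of $\gamma$.

\begin{proposition}\label{prop:degree}
If $\gamma$ and $\gamma'$ have different slopes, then $\HF(\gamma,\gamma')$ is
non-zero and lies in degree $\lceil\phi(\gamma')-\phi(\gamma)\rceil$. If they have
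the same slope, then $\HF(\gamma,\gamma')$ has Euler characteristic zero.
\end{proposition}

\begin{proof}
If the slopes differ, flatten both curves. Any lift of $\gamma$ to the plane then
crosses any lift of $\gamma'$ exactly once. By Lemma~\ref{lem:angle}, all
intersection points have the stated degree, so the differential vanishes.

If the slopes agree, draw the curves in any position allowed in
Section~\ref{sub:curves}. Orient their preimages in the torus by the vectors
$e^{i\pi\theta_\gamma}$ and $e^{i\pi\theta_{\gamma'}}$. By Lemma~\ref{lem:angle},
both points above an intersection point $z$ have sign $-(-1)^{\deg z}$. So the
Euler characteristic is a multiple of the algebraic intersection number of the
preimages. This number is zero, since all their components are homotopic in the
closed torus to lines of the same slope.
\end{proof}

Either all components of $\Gamma(T)$ need the shift in Lemma~\ref{lem:angle}, or
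none does. Indeed, if $t$ is not a slope of $\Gamma(T)$, then every component
contributes to $\HF(\rho_t,\Gamma(T))$, and the degrees in this group differ by
integers. So the phases of $\Gamma(T)$ are well defined up to a common integer.

\begin{definition}
Let $C(T)$ be the set of phases of the components of $\Gamma(T)$. Declare a slope
$s$ blocked if $\HF(\rho_s,\gamma)\neq0$ for some component $\gamma$ of slope $s$.
\end{definition}

This is a configuration, because $\HF(\rho_s,\Gamma(T))\neq0$ for every $s$. By
Proposition~\ref{prop:degree}, the tangle $T$ is exceptional if and only if $C(T)$
is exceptional for $m=0$: a non-integer $x$ has $\lceil x\rceil\neq0$ and
$\lceil -x\rceil\neq0$ exactly when $|x|>1$. Mirroring negates the phases up to a
common shift, so $T^*$ is exceptional if and only if $T$ is.

\subsection{Components of the same slope}

\begin{lemma}\label{lem:parallel}
Let $\Gamma_1$ and $\Gamma_2$ be the invariants of two tangles, and let $s$ be a
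slope.
\begin{enumerate}
\item[(a)] We have $\HF(\gamma_1,\gamma_2)=0$ for all components
$\gamma_i\in\Gamma_i$ of slope $s$ if and only if \textup{(R)} and
\textup{(R$_\star$)} hold at $s$.
\item[(b)] If $s$ is blocked for both tangles, then \textup{(R$_\star$)} fails at
$s$. In Khovanov theory the converse also holds.
\end{enumerate}
\end{lemma}

\begin{proof}
All curves in this proof have slope $s$. A rational curve and a special curve are
disjoint and not homotopic, so they pair to zero by (F1). A loop in a pair of
pants that is not homotopic into the boundary fills the pair of pants, and so
cannot be made disjoint from another such loop. By (F2), two curves that weave in
the same pair of pants therefore pair non-trivially.

If $\Gamma_1$ and $\Gamma_2$ both have special components, then by
Theorem~\ref{thm:geography} they have special components in the same pair of
pants. This proves (a).

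Only a rational component can block $s$. In Khovanov theory all rational curves,
including $\rho_s$, weave in the same pair of pants. So each of them blocks $s$,
and any two pair non-trivially. In Heegaard Floer theory, (F3) shows that a
rational component blocks $s$ exactly when its local system has eigenvalue $1$.
If $X$ and $X'$ both have this eigenvalue, then so does $(X^{-1})^t\otimes X'$.
This proves (b).
\end{proof}

\subsection{Proofs of the main results}
Say that a link is \textbf{$m$-thin} if its homology lies in one degree modulo
$m$. Thus $0$-thin means thin, and $2$-thin means A-link. A graded vector space
with Euler characteristic zero that lies in one degree modulo $m$ is zero. So
Theorem~\ref{thm:pairing} and Proposition~\ref{prop:degree} give the following
criterion.
\begin{itemize}
\item[($\dagger$)] The link $T_1\cup T_2$ is $m$-thin if and only if $C(T_1^*)$
and $C(T_2)$ are aligned and $\HF(\gamma_1,\gamma_2)=0$ for all components
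$\gamma_1\in\Gamma_1$ and $\gamma_2\in\Gamma_2$ of equal slope.
\end{itemize}
For $T_1=Q_{-s}$ and $T_2=T$, the second condition says that $s$ is not blocked
in $C(T)$. Therefore
\begin{equation}\label{eq:identify}
\Theta(T)=\Theta_0(C(T))
\qquad\text{and}\qquad
\A(T)=\Theta_2(C(T)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
The possible shapes are given by \eqref{eq:identify} and Lemma~\ref{lem:spaces}.
If $\Theta(T)$ is an interval, then $C(T)$ is narrow for $m=0$. It is then narrow
for $m=2$ with the same arc, so $\A(T)=\Theta(T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:thin}]
Take $m=2$ and $m=0$ respectively, and put $C=C(T_1^*)$ and $D=C(T_2)$. The link
$T_1^*(s)$ is the mirror of $T_1(-s)$. So by \eqref{eq:identify}, condition (1)
says that $\Theta_m(C)\cup\Theta_m(D)=\QPI$, and condition (2) concerns the slopes
in $\partial\Theta_m(C)\cap\partial\Theta_m(D)$.

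Suppose that $T_1\cup T_2$ is $m$-thin. By ($\dagger$) and
Lemma~\ref{lem:parallel}(a), the configurations are aligned, and (R) and
(R$_\star$) hold at every slope. This gives (2). By Lemma~\ref{lem:parallel}(b),
no slope is blocked in both configurations. They are not both exceptional, so
Theorem~\ref{thm:circle} gives (1).

Conversely, assume (1) and (2). By (1), no slope is blocked in both
configurations. So they are aligned by Theorem~\ref{thm:circle}, and in Khovanov
theory (R$_\star$) holds at every slope by Lemma~\ref{lem:parallel}(b). By
Corollary~\ref{cor:boundary}, condition (2) applies to every common slope of $C$
and $D$. Thus (R) and (R$_\star$) hold at every common slope in both theories.
Lemma~\ref{lem:parallel}(a) and ($\dagger$) now show that $T_1\cup T_2$ is
$m$-thin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interiors}]
If the interiors cover $\QPI$, then (1) holds and the two boundaries are disjoint,
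so (2) is vacuous. The last paragraph of the preceding proof applies, since it
makes no assumption about exceptional tangles.
\end{proof}

\section{Examples}\label{sec:examples}

The multicurves in the first two examples are taken from \cite[Table~1]{Thin}, and
the discussion applies to both theories.

\begin{example}
The invariant of the $(2,-3)$-pretzel tangle has a rational component of slope
$-2$ with trivial local system, and its other components are special of slope
$\infty$. All of them meet the horizontal arcs in the same degree, so their phases
lie between two consecutive integers. The configuration is therefore narrow, and
its arc avoids the slope $0$. Of the two endpoints, only $-2$ is blocked. By
Lemma~\ref{lem:spaces}, both filling spaces equal $(-2,\infty]$.
\end{example}

\begin{example}
The quotient tangle of the figure-eight knot exterior has one rational component,
of slope $4$, and special components of slope $\infty$ in two adjacent gradings.
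Two of its phases differ by exactly $1$, so it is not narrow for either value of
$m$. Both filling spaces equal $\{\infty\}$. Its thin filling is an instance of
Case~1 of Theorem~\ref{thm:circle} in which \eqref{eq:ineq} need not be checked
for the components of slope $\infty$, because $\rho_\infty$ pairs to zero with
them.
\end{example}

\begin{example}
The exception in Theorem~\ref{thm:circle} does occur; compare
\cite[Example~2.17]{Thin}. Let $m=0$. Take $C=\{0,\frac32\}$ with the slope $0$
blocked, and $D=\{\frac12,2\}$ with the slope $\infty$ blocked. Both differences
between phases of different slopes equal $\frac12$, so $C$ and $D$ are aligned.
However, $\Theta_0(C)=\{\infty\}$ and $\Theta_0(D)=\{0\}$. For $m=2$ the phases
can be moved to $\{-\frac12,0\}$ and $\{0,\frac12\}$, and the filling spaces
become complementary half-open intervals.
\end{example}

\end{document}
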